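\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\HH}{\mathfrak{H}}
\newcommand{\KK}{\mathfrak{K}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\tA}{\tilde{A}}
\newcommand{\tB}{\tilde{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem*{thms}{Theorem}
\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\title[Representable bimodules]{A direct proof of the representation
theorem for normed bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $A$ and $B$ be $C^*$-algebras. By the work of Christensen, Effros and
Sinclair~\cite{ces} and of Effros and Ruan~\cite{er1}, one can recognize
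from its matrix norms whether an $A$--$B$ bimodule is a bimodule of
Hilbert space operators. When a single norm is given, the answer is due to
Pop~\cite[Th\'eor\`eme 3.3]{pop}. It is expressed by the inequality
\begin{equation*}\tag{$R$}
 \|a_1v_1b_1+a_2v_2b_2\|\le
 \|a_1a_1^*+a_2a_2^*\|^{1/2}\,\|b_1^*b_1+b_2^*b_2\|^{1/2},
\end{equation*}
where $a_i\in A$, $b_i\in B$ and $\|v_i\|\le1$.

\begin{thms}
An essential normed $A$--$B$ bimodule $V$ satisfies $(R)$ if and only if
there are faithful representations $\pi$ of $A$ and $\rho$ of $B$ on a
Hilbert space $\HH$, and a linear isometry $J:V\to\BB(\HH)$, with
\[
 J(avb)=\pi(a)J(v)\rho(b),\qquad a\in A,\ v\in V,\ b\in B.
\]
\end{thms}

The matrix case and the central commutative case were known earlier, by
work of Lehner and of Hofmann respectively; see the references
in~\cite{pop}.

The difficulty is to find, for a functional $F$ of norm one on $V$, states
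$\phi$ of $A$ and $\psi$ of $B$ such that
\begin{equation}\label{dom}
 |F(avb)|\le\phi(aa^*)^{1/2}\,\|v\|\,\psi(b^*b)^{1/2}.
\end{equation}
In~\cite{pop} they come from an existence argument of the same family as
that of~\cite[Theorem C]{er2}. A factorization through fractional powers
shows that a certain function on $(A\oplus B)^+$ is concave. A sublinear
functional is built from this function, and a linear minorant is then
split into two states. Another route passes through matrix norms.
Magajna~\cite[Theorem 2.1]{mag1} puts an operator bimodule structure on
$V$, after which one appeals to the representation theorem of~\cite{ces}.
Related separation theorems are proved in~\cite{mag2}.

We show that the states can be written down. It is enough to consider a
functional which attains its norm at a unit vector $u$, and then
\[
 \phi(a)=F(au),\qquad \psi(b)=F(ub)
\]
will do. Indeed, one application of $(R)$ shows that the curve
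\[
 w_t=(1-taa^*)\,u\,(1-tb^*b)+2t\,avb\qquad(t\ge0,\ \|v\|\le1)
\]
stays in the unit ball up to an error $O(t^2)$. The derivative of
$\re F(w_t)$ at $t=0$ is therefore at most $0$, and this gives
\eqref{dom}. The proof needs no separation or minimax argument, no
compactness and no matrix norms. The Hahn--Banach theorem serves only to
supply $F$.

Reading off states at a point where a form attains its norm, and then
expanding around that point, is an idea we take from Haagerup's proof of
the noncommutative Grothendieck inequality~\cite{ha2} (see
also~\cite{pis}), where the curves are unitary groups. The functional
$a\mapsto F(au)$ also appears in~\cite[Lemme 5.1]{pop}, as a tool for
proving the normality of a state already obtained by separation. The
passage from \eqref{dom} to operators is the usual GNS argument,
as in~\cite{er2} and~\cite[Proposition 2.6]{pop}. Our contribution is the
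curve $w_t$ and the resulting proof of \eqref{dom}, which we have not seen
elsewhere.

The paper is arranged as follows. Section 2 contains the fundamental
lemma. In Section 3 we deduce the theorem, with all the equivalent
conditions of~\cite[Th\'eor\`eme 3.3]{pop}. The last two sections are
supplements. In Section 4 the same curve, with rectangular coefficients,
gives the theorems of Ruan~\cite{ruan} and of~\cite{ces,er1}. In Section 5
we treat dual bimodules, where the formula for the states makes their
normality immediate. The extension theorem of~\cite{pop} and its study of
minimal matrix norms are neither used nor reproved here.

\section{Definitions and basic results}

The algebras $A$ and $B$ are nonzero and need not have units. We write
$\tA$ for $A$ if $A$ is unital and for its unitization otherwise, and
similarly $\tB$. Inner products are linear in the first variable.

\begin{deff}
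A \emph{normed $A$--$B$ bimodule} is a complex normed space $V$, not
necessarily complete, with an $A$--$B$ bimodule structure such that
$\|av\|\le\|a\|\|v\|$ and $\|vb\|\le\|v\|\|b\|$. As in~\cite{pop}, we
always assume that $V$ is \emph{essential}: each of $AV$ and $VB$ spans a
dense subspace.
\end{deff}

Fix approximate units $(e_\alpha)$ of $A$ and $(f_\beta)$ of $B$ made of
positive contractions. Since $V$ is essential, $e_\alpha v\to v$ and
$vf_\beta\to v$ for all $v\in V$. (Given these limits, the two one-sided
inequalities are equivalent to the inequality
$\|avb\|\le\|a\|\|v\|\|b\|$ used in~\cite{pop}.) We make $V$ an
$\tA$--$\tB$ bimodule by letting the units act as the identity.

\begin{deff}
The bimodule $V$ has \emph{property $(R)$} if the inequality $(R)$ holds
for all $a_i\in A$, $b_i\in B$ and $v_i$ in the unit ball of $V$. It has
\emph{property $(R')$} if this holds whenever the $a_i$ and $b_i$ are
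positive.
\end{deff}

\begin{prop}\label{units}
Properties $(R)$ and $(R')$ are equivalent. If they hold, the inequality
$(R)$ remains true for $a_i\in\tA$ and $b_i\in\tB$.
\end{prop}

\begin{proof}
Assume $(R')$. For $a_i\in A$, $b_i\in B$ and $\eps>0$, the elements
\[
 c_i=(|a_i^*|+\eps)^{-1}a_i\in A,\qquad d_i=b_i(|b_i|+\eps)^{-1}\in B
\]
are contractions, with $|a_i^*|c_i=a_i-\eps c_i$ and
$d_i|b_i|=b_i-\eps d_i$. Apply $(R')$ to $|a_i^*|$, $c_iv_id_i$, $|b_i|$
and let $\eps\to0$. This gives $(R)$. The converse is trivial.

For $a_i\in\tA$ and $b_i\in\tB$, apply $(R)$ to $a_ie_\alpha$, $v_i$,
$f_\beta b_i$. Since $\sum a_ie_\alpha^2a_i^*\le\sum a_ia_i^*$ and
$\sum b_i^*f_\beta^2b_i\le\sum b_i^*b_i$, the second assertion follows in
the limit.
\end{proof}

\begin{lemma}[fundamental]\label{fund}
Suppose that $V$ has property $(R)$, and let $u\in V$ and $F\in V^*$
satisfy $\|u\|=\|F\|=F(u)=1$. Then $\phi(a)=F(au)$ and $\psi(b)=F(ub)$ are
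states of $\tA$ and $\tB$, they restrict to states of $A$ and $B$, and
\eqref{dom} holds for all $a\in\tA$, $v\in V$, $b\in\tB$.
\end{lemma}

\begin{proof}
By Proposition~\ref{units}, $\|\phi\|\le1=\phi(1)$, so $\phi$ is a state
of $\tA$. Its restriction to $A$ is a state because $\phi(e_\alpha)\to1$.
The same applies to $\psi$.

Let $\|v\|\le1$ and $t>0$. Put $p=aa^*$, $q=b^*b$ and
\[
 w_t=(1-tp)\,u\,(1-tq)+(\sqrt{2t}\,a)\,v\,(\sqrt{2t}\,b).
\]
We have $(1-tp)^2+2tp=1+t^2p^2$, and likewise for $q$. So $(R)$ gives
\begin{equation}\label{norm}
 \|w_t\|\le\|1+t^2p^2\|^{1/2}\|1+t^2q^2\|^{1/2}=1+O(t^2).
\end{equation}
On the other hand,
\begin{equation}\label{expand}
 F(w_t)=1+t\bigl(2F(avb)-\phi(p)-\psi(q)\bigr)+t^2F(puq).
\end{equation}
As $\re F(w_t)\le\|w_t\|$, letting $t\to0$ yields
\begin{equation}\label{add}
 2\re F(avb)\le\phi(aa^*)+\psi(b^*b).
\end{equation}
Replacing $a$ by $\lambda a$, we get
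$2\re\bigl(\lambda F(avb)\bigr)\le|\lambda|^2\phi(aa^*)+\psi(b^*b)$ for
all $\lambda\in\mathbb{C}$. Hence $|F(avb)|^2\le\phi(aa^*)\psi(b^*b)$.
\end{proof}

Given representations $(\pi,\HH)$ of $A$ and $(\rho,\KK)$ of $B$, a
\emph{morphism} $T:V\to\BB(\KK,\HH)$ is a linear map such that
$T(avb)=\pi(a)T(v)\rho(b)$.

\begin{prop}\label{gns}
In the situation of Lemma~\ref{fund}, let $(\pi,\HH)$ and $(\rho,\KK)$ be
representations of $A$ and $B$ in which $\phi$ and $\psi$ are the vector
states of unit vectors $\xi$ and $\eta$. Then there is a contractive
morphism $T:V\to\BB(\KK,\HH)$ with $F(v)=(T(v)\eta|\xi)$ for all $v$. In
particular $\|T(u)\|=1$.
\end{prop}

\begin{proof}
Extend $\pi$ and $\rho$ to $\tA$ and $\tB$, sending any adjoined unit to
the identity. The subspaces $\HH_0=\overline{\pi(\tA)\xi}$ and
$\KK_0=\overline{\rho(\tB)\eta}$ are reducing. By Lemma~\ref{fund},
\[
 |F(a^*vb)|\le\|\pi(a)\xi\|\,\|v\|\,\|\rho(b)\eta\|.
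\]
So there is a unique operator $T(v)$, zero on $\KK_0^\perp$ and with range
in $\HH_0$, such that
\begin{equation}\label{coef}
 (T(v)\rho(b)\eta\,|\,\pi(a)\xi)=F(a^*vb),\qquad a\in\tA,\ b\in\tB.
\end{equation}
It depends linearly on $v$, and $\|T(v)\|\le\|v\|$. The identity
$F(a^*(cvd)b)=F((c^*a)^*v(db))$ shows that $T(cvd)=\pi(c)T(v)\rho(d)$.
Finally, take $a=1$ and $b=1$ in \eqref{coef}.
\end{proof}

The next two remarks are not needed for the theorem.

\begin{rem}
No other states could be used in Lemma~\ref{fund}. Suppose that
\eqref{dom} holds with states $\phi'$, $\psi'$ of $\tA$, $\tB$. Take
$v=u$, $b=1$ and $a=1+th$ with $h=h^*$. Then
$(1+t\phi(h))^2\le1+2t\phi'(h)+t^2\phi'(h^2)$ for all real $t$, so
$\phi'=\phi$. Similarly $\psi'=\psi$.
\end{rem}

\begin{rem}
The same computation gives \eqref{dom} for every $F$ of norm one, which is
the content of~\cite[Lemme 2.3]{pop}. For $0<t<1$ choose $u_t$ in the unit
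ball with $F(u_t)\ge1-t^2$, and put $\phi_t(a)=F(au_t)$,
$\psi_t(b)=F(u_tb)$. With $u_t$ in place of $u$, the proof of \eqref{add}
gives
\[
 2\re F(avb)\le\re\phi_t(aa^*)+\re\psi_t(b^*b)+O(t),\qquad\|v\|\le1.
\]
Any weak$^*$ cluster point $(\phi,\psi)$ of $(\phi_t,\psi_t)$ as $t\to0$
is a pair of states of $\tA$ and $\tB$ satisfying \eqref{add}, hence
\eqref{dom}. Taking $a=e_\alpha$ and $b=f_\beta$ in \eqref{dom} shows that
their restrictions to $A$ and $B$ have norm one.
\end{rem}

\section{Representations of $A$--$B$ bimodules}

We first recall the terminology of~\cite{pop}.

\begin{deff}
A \emph{representation} of $V$ consists of faithful representations
$(\pi,\HH)$ of $A$ and $(\rho,\KK)$ of $B$, a compact space $\Omega$, and
a morphism $J:V\to C(\Omega,\BB(\KK,\HH))$. The target is the space of
weak$^*$ continuous functions, with the supremum norm and the pointwise
actions.
\end{deff}

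Let $\HH_{A''}$ be the space of the standard form of the enveloping von
Neumann algebra $A''$. Every normal state of a von Neumann algebra in
standard form is a vector state~\cite{ha1}, so every state of $A$ is a
vector state on $\HH_{A''}$. This fact will be used only for condition (2)
below, whose statement involves the standard form.

Let $\Omega_V$ be the set of contractive morphisms
$V\to\BB(\HH_{B''},\HH_{A''})$. With the topology of pointwise weak$^*$
convergence it is a closed subset of a product of compact balls, hence
compact. The \emph{standard representation} of $V$ is
\[
 J_V:V\to C(\Omega_V,\BB(\HH_{B''},\HH_{A''})),\qquad J_V(v)(T)=T(v).
\]

\begin{thm}\label{main}
For a normed $A$--$B$ bimodule $V$, the following are equivalent.
\begin{enumerate}
\item $V$ has property $(R)$, or equivalently $(R')$.
\item The standard representation of $V$ is isometric.
\item Some representation of $V$ is isometric.
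\item There are faithful representations $\pi$ of $A$ and $\rho$ of $B$ on
one Hilbert space $\HH$, and an isometric morphism $J:V\to\BB(\HH)$.
\end{enumerate}
In {\rm(4)} the representations can be taken nondegenerate, and equal if
$A=B$.
\end{thm}

\begin{proof}
$(1)\Rightarrow(4)$. For each unit vector $u\in V$ choose $F\in V^*$ with
$\|F\|=F(u)=1$. Proposition~\ref{gns}, applied to the GNS representations
of $\phi$ and $\psi$, gives a contractive morphism $T_u$ with
$\|T_u(u)\|=1$. Thus $J=\bigoplus_uT_u$ is an isometric morphism into some
$\BB(\KK,\HH)$.

Now add to $\HH$ and $\KK$ a large infinite number of copies of faithful
nondegenerate representations of $A$ and $B$, extending each $J(v)$ by
zero. This makes $\pi$ and $\rho$ faithful and $\dim\HH=\dim\KK$, and we
identify $\KK$ with $\HH$ by a unitary. If $A=B$, use instead
$\pi\oplus\rho$ on $\HH\oplus\KK$, and place $J(v)$ in the upper right
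corner.

$(1)\Rightarrow(2)$. Apply Proposition~\ref{gns} on $\HH_{A''}$ and
$\HH_{B''}$. For each unit vector $u$ it gives $T\in\Omega_V$ with
$\|T(u)\|=1$.

$(2)\Rightarrow(3)$ is trivial, and for $(4)\Rightarrow(3)$ let $\Omega$
be a point.

$(3)\Rightarrow(1)$. At each $\omega\in\Omega$, the value of
$J(a_1v_1b_1+a_2v_2b_2)$ is
\[
 \begin{bmatrix}\pi(a_1)&\pi(a_2)\end{bmatrix}
 \begin{bmatrix}J(v_1)(\omega)&0\\0&J(v_2)(\omega)\end{bmatrix}
 \begin{bmatrix}\rho(b_1)\\\rho(b_2)\end{bmatrix},
\]
and $(R)$ follows by taking norms.
\end{proof}

\section{$L^\infty$ matricially normed bimodules}

\begin{deff}
A normed $A$--$B$ bimodule $V$ is \emph{$L^\infty$ matricially normed} if
each $\MM_n(V)$ carries a norm $\|\cdot\|_n$, with
$\|\cdot\|_1=\|\cdot\|$, such that
\[
 \|avb\|_n\le\|a\|\,\|v\|_m\,\|b\|,\qquad
 \|u\oplus v\|_{n+m}=\max\{\|u\|_n,\|v\|_m\}
\]
for $u\in\MM_n(V)$, $v\in\MM_m(V)$, $a\in\MM_{n,m}(\tA)$ and
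$b\in\MM_{m,n}(\tB)$.
\end{deff}

It is equivalent to ask that $V$ be an abstract operator space in which
the first inequality holds for square matrices over $A$ and $B$. To see
this, pad the matrices with zeros, replace $a$ and $b$ by $ae_\alpha$ and
$f_\beta b$, and use that convergence in $\MM_n(V)$ is entrywise.

\begin{thm}[\cite{ruan,ces,er1}]\label{matrix}
If $V$ is $L^\infty$ matricially normed, there are faithful
representations $\pi$ of $A$ and $\rho$ of $B$ on a Hilbert space $\HH$,
equal if $A=B$, and a completely isometric morphism $J:V\to\BB(\HH)$.
\end{thm}

\begin{proof}
Let $u\in\MM_n(V)$ and $F\in\MM_n(V)^*$ satisfy $\|u\|_n=\|F\|=F(u)=1$.
Then $\phi(a)=F(au)$ and $\psi(b)=F(ub)$ are states of $\MM_n(\tA)$ and
$\MM_n(\tB)$. For $a\in\MM_{n,m}(\tA)$, $b\in\MM_{m,n}(\tB)$ and
$\|v\|_m\le1$, put $p=aa^*$, $q=b^*b$ and
\[
 w_t=\begin{bmatrix}1-tp&\sqrt{2t}\,a\end{bmatrix}
 \begin{bmatrix}u&0\\0&v\end{bmatrix}
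 \begin{bmatrix}1-tq\\\sqrt{2t}\,b\end{bmatrix}.
\]
The two axioms give \eqref{norm}, and \eqref{expand} is unchanged. As in
Lemma~\ref{fund} it follows that, for all $m$ and all $v\in\MM_m(V)$,
\begin{equation}\label{domm}
 |F(avb)|\le\phi(aa^*)^{1/2}\,\|v\|_m\,\psi(b^*b)^{1/2}.
\end{equation}

Let $\HH_F$ be the Hausdorff completion of $\MM_{1,n}(\tA)$ for
$(x|x')=\phi(x'^*x)$. Left multiplication is a representation of $A$ on
$\HH_F$. Define $\KK_F$ from $\MM_{1,n}(\tB)$ and $\psi$ in the same way.
By \eqref{domm} with $m=1$, the formula
\[
 (T_F(v)y\,|\,x)=F(x^*vy)
\]
defines a morphism $T_F:V\to\BB(\KK_F,\HH_F)$.

Through its rows, a matrix $x\in\MM_{m,n}(\tA)$ defines a vector of
$\HH_F^m$ of norm $\phi(x^*x)^{1/2}$, and such vectors are dense. The same
holds for $y\in\MM_{m,n}(\tB)$ and $\KK_F^m$. For $v\in\MM_m(V)$ we have
\[
 \bigl([T_F(v_{kl})]\,y\,\big|\,x\bigr)=F(x^*vy),
\]
so $T_F$ is completely contractive by \eqref{domm}. Taking $m=n$ and
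identity matrices for $x$ and $y$ gives
\begin{equation}\label{lower}
 \|[T_F(v_{kl})]\|\ge|F(v)|,\qquad v\in\MM_n(V).
\end{equation}
Choose one $F$ for each $n$ and each unit vector $u\in\MM_n(V)$. The
direct sum of the $T_F$ is completely isometric. We pass to faithful
representations on one space as in Theorem~\ref{main}.
\end{proof}

\section{Normal bimodules}

\begin{deff}
A normed $A$--$B$ bimodule $V$ is \emph{dual} if it is the dual of a
Banach space $V_*$ and all the maps $v\mapsto av$ and $v\mapsto vb$ are
weak$^*$ continuous. It is then \emph{left normal} if $A$ is a
$W^*$-algebra and $a\mapsto F(av)$ is normal for all $F\in V_*$ and
$v\in V$. \emph{Right normality} is defined symmetrically.

An $L^\infty$ matricially normed bimodule is \emph{dual} if, in addition,
each $\MM_n(V)$ is the dual of $\MM_n(V_*)$, suitably normed, under the
entrywise pairing.
\end{deff}

The following statement contains the representation theorems
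of~\cite[Section 5]{pop}. For the normal case see also~\cite{er1}
and~\cite[Theorem 4.14]{bm}.

\begin{thm}
Let $V$ be a dual bimodule with property $(R)$. Then the morphism $J$ of
Theorem~\ref{main}{\rm(4)} can be chosen weak$^*$ continuous, with $\pi$
normal if $V$ is left normal and $\rho$ normal if $V$ is right normal. The
same is true in Theorem~\ref{matrix} for a dual $L^\infty$ matricially
normed bimodule. If $A=B$, one can instead require $\pi=\rho$, and this
representation can be taken normal if $V$ is normal on both sides.
\end{thm}

\begin{proof}
The unit ball of $V$ is weak$^*$ compact, so each $F\in V_*$ of norm one
takes the value $1$ at some unit vector $u$. Let $T_F$ be the morphism
given by Proposition~\ref{gns} for the GNS representations of $\phi$ and
$\psi$. Since $\|T_F(v)\|\ge|F(v)|$, the direct sum $J$ of all the $T_F$
is isometric.

By \eqref{coef}, the functional $v\mapsto(J(v)y|x)$ belongs to $V_*$ for
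$x$ and $y$ in dense subspaces of $\HH$ and $\KK$. The corresponding
vector functionals span a norm dense subspace of $\BB(\KK,\HH)_*$, and
$V_*$ is norm closed in $V^*$. Hence $J$ is weak$^*$ continuous.

If $V$ is left normal, then $\phi(a)=F(au)$ is normal by definition, and
so is its GNS representation. The same holds on the right. We finish as in
Theorem~\ref{main}, adding normal faithful representations on each side
where $V$ is normal.

In the matricial case, let $F$ run over the unit spheres of the spaces
$\MM_n(V_*)$. Each such $F$ takes the value $1$ at a unit vector $u$, so
the proof of Theorem~\ref{matrix} provides $T_F$. The direct sum of these
maps is completely isometric by \eqref{lower}. It is weak$^*$ continuous
as above, because $v\mapsto F(x^*vy)$ belongs to $V_*$. If $V$ is left
normal, the coefficients $c\mapsto F(x'^*cxu)$ of the representation of
$A$ on $\HH_F$ are normal, so this representation is normal. The right
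side and the last step are treated as before.
\end{proof}

\end{document}
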